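\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The genus bound for Steklov eigenvalues]{A linear-algebraic proof of the genus bound for Steklov eigenvalues of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected graph with boundary $B$, maximum degree $d_{\max}$ and genus $g$. We give a short proof that its Steklov eigenvalues satisfy
\[\sigma_k(G,B)\leq 32\,d_{\max}\frac{g+k}{|B|},\qquad 1\leq k\leq |B|.\]
With an unspecified constant, this was proved by Zhan and Zhou and by Kolbe and Spalding-Jamieson, in both cases by reduction to Hassannezhad's eigenvalue estimate for Riemannian surfaces. Our proof needs only Euler's formula and finite-dimensional linear algebra. We put a magnetic field on $G$, detect small magnetic eigenvalues through the argument of a determinant, and then remove the field at the cost of a factor $2$.
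\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical Steklov problem}
The Steklov eigenvalues of a compact Riemannian manifold with boundary are the numbers $\sigma$ for which some nonzero harmonic function $f$ satisfies $\partial_\nu f=\sigma f$ on the boundary. On surfaces, both these and the Laplace eigenvalues are controlled by the genus. After work of Yang and Yau \cite{YY80} and Korevaar \cite{Kor93}, Hassannezhad \cite{Has11} showed that the $k$-th Laplace eigenvalue of a closed orientable surface of genus $g$ is at most $C(g+k)/\mathrm{Area}$. Her proof combines uniformization with a decomposition theorem for metric measure spaces.

\subsection{The graph Steklov problem}
Throughout, $G=(V,E)$ is a finite simple connected graph. We write $d_u$ for the degree of a vertex $u$, $d_{\max}$ for the maximum degree, and $g$ for the orientable genus. A \textit{boundary} is any nonempty set $B\subseteq V$, and $\Omega=V\setminus B$. Let $(\Delta s)(u)=\sum_{v\sim u}(s(u)-s(v))$. Following \cite{HM20,HHW17}, a number $\sigma$ is a \textit{Steklov eigenvalue} if
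\begin{equation}\label{eq:steklov}
\Delta s=0\ \text{ on }\Omega,\qquad \Delta s=\sigma s\ \text{ on }B
\end{equation}
has a nonzero solution $s$. Counted with multiplicity, these eigenvalues are $0=\sigma_1(G,B)\leq\cdots\leq\sigma_{|B|}(G,B)$. For $B=V$ they are the Laplacian eigenvalues $\lambda_k(G)$.

For planar graphs, Lin and Zhao \cite{LZ25} proved $\sigma_2(G,B)\leq 8d_{\max}/|B|$, the Steklov form of a theorem of Spielman and Teng \cite{ST07}. They also raised the following question.

\begin{problem}[{\cite[Problem 3.2]{LZ25}}]
Bound the Steklov eigenvalues of $G$ in terms of $g$, $d_{\max}$ and $|B|$.
\end{problem}

We refer to \cite[Table 1]{KS26} for the partial results. The answer, $\sigma_k(G,B)\leq Cd_{\max}(g+k)/|B|$, was obtained in two recent papers.
\begin{itemize}
\item Zhan and Zhou \cite{ZZ26} thicken $G$ to a polyhedral surface, pass to a smooth conformal metric, and use trace and Poincar\'e inequalities to transfer a measured version of Hassannezhad's theorem to $G$.
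\item Kolbe and Spalding-Jamieson \cite{KS26}, who also treat reweighted eigenvalues, reduce the bound to graphs of maximum degree three. There they apply a theorem of Amini and Cohen-Steiner \cite{AC18}, which is itself transferred from Hassannezhad's theorem.\footnote{A machine-generated formalization, whose proof differs from the written one, is also reported in \cite{KS26}. We have not examined it.}
\end{itemize}
Thus both arguments start from the continuous analogue of the bound. In this paper we prove the bound directly on the graph, assuming no earlier eigenvalue estimate.

\subsection{The main results}
Let $D=\{(u,v):\{u,v\}\in E\}$ be the set of \textit{darts}, and let $\bar a$ denote the reverse of a dart $a$. A \textit{magnetic potential} is a map $\tau:D\to\C$ with $|\tau(a)|=1$ and $\tau(\bar a)=\overline{\tau(a)}$. Replacing $\Delta$ in \eqref{eq:steklov} by
\[(\Delta^\tau s)(u)=\sum_{v\sim u}\bigl(s(u)-\tau(u,v)s(v)\bigr),\qquad s\in\C^V,\]
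defines the \textit{magnetic Steklov eigenvalues} $\sigma_1^\tau\leq\cdots\leq\sigma_{|B|}^\tau$. We abbreviate $\sigma_j(G,B)$ to $\sigma_j$.

Our first result says that a suitable potential has many small eigenvalues.

\begin{theorem}\label{thm:magnetic}
Let $m\geq1$ be an integer with $|B|\geq 2(g+m)$. Then $G$ has a magnetic potential $\tau$ such that
\[\sigma_m^\tau\leq 4d_{\max}\frac{g+m}{|B|}.\]
\end{theorem}

The second is a comparison principle, which does not involve the genus.

\begin{theorem}\label{thm:comparison}
For every magnetic potential $\tau$ and every $1\leq m\leq|B|$,
\[\sigma_1+\cdots+\sigma_m\leq 2\,(\sigma_1^\tau+\cdots+\sigma_m^\tau).\]
\end{theorem}

Together they give the main theorem of \cite{ZZ26}, with an explicit constant.

\begin{theorem}\label{thm:main}
For every connected graph $G$ of genus $g$, every boundary $B$ and every $1\leq k\leq|B|$,
\[\sigma_k(G,B)\leq 16\,d_{\max}\frac{g+2k}{|B|}\leq 32\,d_{\max}\frac{g+k}{|B|}.\]
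\end{theorem}

The case $B=V$ reads as follows.

\begin{corollary}
A connected graph $G$ of order $n$ and genus $g$ satisfies $\lambda_k(G)\leq 32\,d_{\max}(g+k)/n$ for $1\leq k\leq n$.
\end{corollary}

Theorem~\ref{thm:magnetic} is modelled on the Riemann--Roch theorem. A line bundle of degree $g+m-1$ on a surface of genus $g$ has at least $m$ independent holomorphic sections. If its curvature is constant, they are eigensections of the magnetic Laplacian with eigenvalue $2\pi(g+m-1)/\mathrm{Area}$. Accordingly, we spread a flux of about $2\pi(g+m-1)$ evenly over $B$.

Several of the ideas have earlier sources. The closest in strategy is the work of Yuan \cite{Yuan26} on K\"ahler manifolds, which combines holomorphic sections with a spectral comparison theorem of Bordoni \cite{Bor94}, based on work of Gallot and Meyer \cite{GM88}. Theorem~\ref{thm:comparison} is a comparison of that type. Our proof of it uses the rank-one case of the Araki--Yamagami inequality \cite{AY81}, and the isotropy of spectral embeddings familiar from \cite{LOT14}. Lemma~\ref{lem:count} is a combinatorial instance of the classical formulas expressing the signature of a twisted intersection form through monodromy angles \cite{Mey73,DM86,Thu98}; see \cite{Neg26} for a related inertia lemma for Cayley transforms. Its determinant identity is in the spirit of Bass's proof of the Ihara formula \cite{Bass92}. What we add is the use of this signature to bound graph eigenvalues. None of these results is assumed below.

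Section~\ref{sec:prelim} fixes notation and recalls Euler's formula. Theorems~\ref{thm:magnetic}, \ref{thm:comparison} and \ref{thm:main} are proved in Sections~\ref{sec:unitary}, \ref{sec:comparison} and \ref{sec:main}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{The magnetic Steklov eigenvalues of graphs}
All spaces $\C^A$ carry the standard inner product, and $\langle s,t\rangle_B=\sum_{b\in B}s(b)\overline{t(b)}$. The operator $\Delta^\tau$ is Hermitian, with energy
\[\cE^\tau(s):=\langle\Delta^\tau s,s\rangle=\sum_{\{u,v\}\in E}|s(u)-\tau(u,v)s(v)|^2.\]
If $\cE^\tau(s)=0$, then $|s|$ is constant, so $\cE^\tau$ is positive definite on the functions vanishing on $B$. Hence every function on $B$ has a unique \textit{harmonic extension} $s$, meaning that $\Delta^\tau s=0$ on $\Omega$, and this extension has the least energy. The map $s|_B\mapsto(\Delta^\tau s)|_B$ is Hermitian and positive semi-definite, with eigenvalues $\sigma_j^\tau$. Let $s_1,\ldots,s_{|B|}$ be the harmonic extensions of a corresponding orthonormal eigenbasis of $\C^B$. Then
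\begin{equation}\label{eq:dirichlet}
\cE^\tau(s)\geq\sum_{j=1}^{|B|}\sigma_j^\tau\,|\langle s,s_j\rangle_B|^2\qquad\text{for all }s\in\C^V,
\end{equation}
with equality when $s$ is harmonic. Taking $s=s_j$ on $B$ and $s=0$ on $\Omega$ gives
\begin{equation}\label{eq:trivial}
\sigma_j^\tau\leq\cE^\tau(s)\leq2\sum_{u\in V}d_u|s(u)|^2\leq2d_{\max}.
\end{equation}
The ordinary Steklov problem is the case $\tau\equiv1$.

\subsection{Rotation systems}
Let $D_u$ be the set of darts leaving $u$. A minimum genus embedding of $G$ is cellular, and it orders each $D_u$ cyclically. Euler's formula then takes the following standard form, which is our only input from topology.

\begin{lemma}[{\cite[Chapter 3]{MT01}}]\label{lem:euler}
If $E\neq\emptyset$, there is a permutation $\rho$ of $D$ whose cycles are the sets $D_u$, such that the set $\cF$ of cycles of $a\mapsto\rho(\bar a)$ satisfies
\[|V|-|E|+|\cF|=2-2g.\]
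\end{lemma}

The members of $\cF$ are the \textit{faces}. The \textit{dual graph} on $\cF$ joins the face of $a$ to the face of $\bar a$, for each dart $a$. It is connected, because a union of faces that is closed under reversal is also closed under $\rho$, and so is empty or equal to $D$.

\section{From graphs to unitary operators}\label{sec:unitary}

In this section we prove Theorem~\ref{thm:magnetic}, so we assume $|B|\geq2(g+m)$. We construct a Hermitian form on a space that contains all magnetic gradients. A local estimate shows that the form is positive on gradients of eigenfunctions with large eigenvalues. A global count shows that it has only $|B|-m$ positive directions.

\subsection{The construction}
Set
\[\theta=\frac{(2g+2m-1)\pi}{|B|},\qquad \varepsilon=\frac{\pi}{|\Omega|+|\cF|},\qquad
\theta_u=\begin{cases}\theta,&u\in B,\\-\varepsilon,&u\in\Omega.\end{cases}\]
Then $\theta,\varepsilon\in(0,\pi]$ and $\sum_u\theta_u=|\cF|\varepsilon+2\pi(g+m-1)$.

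Define the \textit{weight} of a face $\gamma$ to be $\prod_{(u,v)\in\gamma}\tau(u,v)e^{i\theta_v/d_v}$. We choose $\tau$ so that \textit{every face has weight $e^{i\varepsilon}$}. To do this, take a rooted spanning tree of the dual graph and work from the leaves to the root. At each non-root face, correct the weight by changing $\tau$ on the edge leading to its parent. The root then has the right weight as well, since the product of all the weights is $\exp(i\sum_u\theta_u)=e^{i|\cF|\varepsilon}$.

Define unitary operators $J$ and $R$ on $\C^D$ by
\[(Jx)(a)=\tau(a)\,x(\bar a),\qquad (Rx)(a)=e^{i\theta_u/d_u}\,x(\rho a)\quad(a\in D_u).\]
Since $J^2=I$, the operator $P=(I-J)/2$ is the orthogonal projection onto
\[W=\{x\in\C^D:Jx=-x\},\qquad\dim W=|E|.\]
On $\C^{D_u}$, the operator $R$ is $e^{i\theta_u/d_u}$ times a cyclic shift. Its eigenvalues there are $e^{i(\theta_u+2\pi j)/d_u}$ for $0\leq j<d_u$, where $j=0$ belongs to the constant vector. None of them is $1$, so we may put
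\[K=-i(I+R)(I-R)^{-1}.\]
This operator is Hermitian. It preserves each $\C^{D_u}$, where it has the same eigenvectors as $R$ and the eigenvalues
\begin{equation}\label{eq:cot}
\cot\frac{\theta_u+2\pi j}{2d_u},\qquad 0\leq j<d_u.
\end{equation}

\subsection{The local estimate}
For $x\in\C^D$, write $\dv x(u)=\sum_{a\in D_u}x(a)$.

\begin{lemma}\label{lem:local}
If $x\in\C^D$ and $\dv x=0$ on $\Omega$, then
\[\langle Kx,x\rangle\geq\frac2\theta\sum_{b\in B}|\dv x(b)|^2-\frac{2d_{\max}}{\pi}\|x\|^2.\]
\end{lemma}

\begin{proof}
For $j\geq1$, the angle in \eqref{eq:cot} lies in $[\frac{\pi}{2d_u},\pi-\frac{\pi}{2d_u}]$, so its cotangent is at least $-\cot\frac{\pi}{2d_u}\geq-\frac{2d_{\max}}{\pi}$. For $j=0$ and $u\in B$, the angle is $t=\frac{\theta}{2d_u}\in(0,\frac\pi2]$, and
\[\cot t\geq\frac{\cos t}{t}\geq\frac1t-\frac2\pi\geq\frac{2d_u}{\theta}-\frac{2d_{\max}}{\pi}.\]
The component of $x|_{D_u}$ along the constant vector has squared norm $|\dv x(u)|^2/d_u$, which is zero for $u\in\Omega$. Expanding $x$ in eigenvectors of $K$ gives the claim.
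\end{proof}

\subsection{The global count}

\begin{lemma}\label{lem:count}
The Hermitian operator $PK|_W$ on $W$ has exactly $|B|-m$ positive eigenvalues.
\end{lemma}

\begin{proof}
For $0\leq z\leq1$, consider the operator $A(z)=P(I+zR)(I-zR)^{-1}|_W$ on $W$. Since $J=I-2P$,
\[I-zJR=\bigl(I+2zPR(I-zR)^{-1}\bigr)(I-zR).\]
The first factor on the right acts as $A(z)$ on $W$ and as the identity on $\C^D/W$. Hence $\det(I-zJR)=\det A(z)\det(I-zR)$.

A weighted cyclic shift $S$ of length $\ell$, whose weights have product $h$, satisfies $\det(I-zS)=1-hz^\ell$. The operator $R$ is a direct sum of such shifts, one for each vertex. So is $JR$, with one shift for each face, because $(JRx)(a)=\tau(a)e^{i\theta_v/d_v}x(\rho\bar a)$ for $a=(u,v)$. Therefore
\begin{equation}\label{eq:det}
\det A(z)=\frac{\prod_{\gamma\in\cF}(1-z^{|\gamma|}e^{i\varepsilon})}{\prod_{u\in V}(1-z^{d_u}e^{i\theta_u})}.
\end{equation}

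Every factor on the right has positive real part. In particular the eigenvalues $\mu_1(z),\ldots,\mu_{|E|}(z)$ of $A(z)$ are nonzero. They have nonnegative real part, since for $x\in W$ and $y=(I-zR)^{-1}x$,
\[\re\langle A(z)x,x\rangle=\re\langle y+zRy,\,y-zRy\rangle=(1-z^2)\|y\|^2\geq0.\]
Taking all arguments in $[-\frac\pi2,\frac\pi2]$, we obtain
\begin{equation}\label{eq:arg}
\sum_{j=1}^{|E|}\arg\mu_j(z)=\sum_{\gamma\in\cF}\arg(1-z^{|\gamma|}e^{i\varepsilon})-\sum_{u\in V}\arg(1-z^{d_u}e^{i\theta_u}).
\end{equation}
Indeed, both sides are continuous on $[0,1]$, agree modulo $2\pi$ by \eqref{eq:det}, and vanish at $z=0$.

Now put $z=1$, and let $p$ be the number of positive eigenvalues of $PK|_W$. As $A(1)=iPK|_W$ is invertible, the left side of \eqref{eq:arg} is $\frac\pi2(2p-|E|)$. On the right, $\arg(1-e^{\pm it})=\pm(t-\pi)/2$ for $0<t\leq\pi$. Thus
\[\pi(2p-|E|)=|B|(\pi-\theta)-(|\Omega|+|\cF|)(\pi-\varepsilon).\]
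Inserting the values of $\theta$ and $\varepsilon$ and using Lemma~\ref{lem:euler}, we get
\[2p=2|B|-2m+\bigl(|E|-|V|-|\cF|+2-2g\bigr)=2|B|-2m.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:magnetic}}
For $s\in\C^V$, define $\nabla s\in\C^D$ by $\nabla s(u,v)=s(u)-\tau(u,v)s(v)$. Directly from the definitions,
\[\nabla s\in W,\qquad\dv\nabla s=\Delta^\tau s,\qquad\|\nabla s\|^2=2\cE^\tau(s).\]
Suppose that $\sigma_m^\tau>2d_{\max}\theta/\pi$. For every nonzero combination $s=\sum_{j\geq m}c_js_j$, Lemma~\ref{lem:local} gives
\[\langle K\nabla s,\nabla s\rangle\geq\sum_{j\geq m}\Bigl(\frac2\theta(\sigma_j^\tau)^2-\frac{4d_{\max}}{\pi}\sigma_j^\tau\Bigr)|c_j|^2>0.\]
So $\nabla s_m,\ldots,\nabla s_{|B|}$ span a subspace of $W$ of dimension $|B|-m+1$ on which the form $\langle Kx,x\rangle$ is positive definite. This contradicts Lemma~\ref{lem:count}. Hence $\sigma_m^\tau\leq2d_{\max}\theta/\pi\leq4d_{\max}(g+m)/|B|$. \qed

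\section{The comparison principle}\label{sec:comparison}

In this section we remove the magnetic potential, using a map that forgets phases. For $x\in\C^m$, let $H(x)=xx^*/|x|$, with $H(0)=0$. Matrices carry the Hilbert--Schmidt norm, so $\|H(x)\|=|x|$.

\begin{lemma}[{cf.\ \cite{AY81}}]\label{lem:lip}
If $x,y\in\C^m$ and $|\zeta|=1$, then $\|H(x)-H(y)\|^2\leq2|x-\zeta y|^2$.
\end{lemma}

\begin{proof}
Write $\alpha=|x|$, $\beta=|y|$ and $|\langle x,y\rangle|=t\alpha\beta$ with $0\leq t\leq1$. Then
\begin{align*}
\|H(x)-H(y)\|^2&=\alpha^2+\beta^2-2t^2\alpha\beta\\
&=2(\alpha^2+\beta^2-2t\alpha\beta)-(\alpha-\beta)^2-2(1-t)^2\alpha\beta,
\end{align*}
and $\alpha^2+\beta^2-2t\alpha\beta\leq|x-\zeta y|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $F(u)=(s_1(u),\ldots,s_m(u))^{\mathsf T}$. Let $\varphi_1,\ldots,\varphi_{|B|}$ be real eigenfunctions of the ordinary Steklov problem, orthonormal on $B$, and put
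\[w_j=\Bigl\|\sum_{b\in B}\varphi_j(b)H(F(b))\Bigr\|^2.\]
Apply \eqref{eq:dirichlet} with the trivial potential to each matrix entry of $H\circ F$, and then Lemma~\ref{lem:lip} with $\zeta=\tau(u,v)$ to each edge. This gives
\begin{equation}\label{eq:energy}
\sum_{j=1}^{|B|}\sigma_jw_j\leq\sum_{\{u,v\}\in E}\|H(F(u))-H(F(v))\|^2\leq2\sum_{j=1}^m\cE^\tau(s_j)=2\sum_{j=1}^m\sigma_j^\tau.
\end{equation}

By Parseval's identity, $\sum_jw_j=\sum_{b\in B}|F(b)|^2=m$. Moreover $w_j=\|XY\|^2$, where $X$ has the columns $F(b)$ and $Y$ has the rows $\varphi_j(b)F(b)^*/|F(b)|$, for $b\in B$; a row is zero if $F(b)=0$. The rows of $X$ are orthonormal, so
\[w_j\leq\|Y\|^2\leq\sum_{b\in B}\varphi_j(b)^2=1.\]
Since the $w_j$ lie in $[0,1]$ and sum to $m$, the left side of \eqref{eq:energy} is at least $\sigma_1+\cdots+\sigma_m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If $|B|<2(g+2k)$, then \eqref{eq:trivial} gives $\sigma_k\leq2d_{\max}\leq4d_{\max}(g+2k)/|B|$. Otherwise, let $\tau$ be the potential given by Theorem~\ref{thm:magnetic} for $m=2k$. By Theorem~\ref{thm:comparison},
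\[k\,\sigma_k\leq\sum_{j=1}^{2k}\sigma_j\leq2\sum_{j=1}^{2k}\sigma_j^\tau\leq4k\,\sigma_{2k}^\tau\leq16k\,d_{\max}\frac{g+2k}{|B|}.\]
Dividing by $k$ proves the theorem. \qed

\end{document}
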